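# Optimal Correlation-powered Information Engines and the Two-Thirds Law of Self-Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** An information engine that runs on temporal correlations must recover its phase whenever its input is corrupted. We determine the least work that this recovery costs, among all finite-state thermal ratchets that make one detailed-balanced transition per bit. First, no such ratchet produces more than $k_BT/e$ per bit, whatever its memory and its input. Second, on a period-2 tape with a small phase-slip probability $c$, the best ratchets fall short of this ceiling by $(\kappa+o(1))\,c^{2/3}k_BT$, with $\kappa\approx2.372$ given in closed form. The self-correcting engine of Boyd, Mandal, and Crutchfield loses order $c^{1/2}$. An explicit ladder of memory states attains the optimum. Third, we find the optimal exponent for every fixed memory size. It runs through $1/2,\,3/5,\,7/11,\dots$ as states are added in pairs and never reaches $2/3$. Finally, a two-state design produces work at every $c\neq1/2$, so the previously reported critical corruption level can be removed.

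## I. Introduction

Since Szilard's analysis of Maxwell's demon [1] and Landauer's of erasure [2], ordered data has been understood as a thermodynamic resource. Mandal and Jarzynski [3] built this idea into an autonomous machine that lifts a mass while randomizing a tape of bits. For finite-state machines of this kind, called ratchets, the work is bounded by the increase of the tape's entropy rate [4].

That bound suggests that correlations are fuel even when 0s and 1s are equally frequent. Boyd, Mandal, and Crutchfield [5] confirmed this with a three-state ratchet that draws up to $k_BT/e$ per bit from the tape $\ldots0101\ldots$. Their ratchet resynchronizes after a phase slip, and it remains an engine until the slip probability reaches $c^*=1/(1+e)$. They left open how best to design a ratchet for a correlated input.

Later work gave partial answers. The same authors proved that memoryless ratchets are optimal for uncorrelated inputs, and that these fall short of the entropy bound [6]. Stopnitzky et al. [7] searched numerically among two-state ratchets on the noiseless alternating tape and found none that beats $k_BT/e$. They also found much lower yields when the transition matrix must come from time-homogeneous continuous dynamics.

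Other studies reach the entropy bound by giving the machine more resources. References [7–9] use external driving during each interaction. Merhav [10] uses cascades of ratchets that act on long segments of tape. To our knowledge, no earlier work finds the optimum over single-bit ratchets with arbitrary memory on a noisy correlated input.

Here, we solve that problem for rare phase slips, within the model of Ref. [5]. Several ingredients have precedents. Riechers et al. [11] showed that time-symmetric control makes nonreciprocal transitions costly, and the same principle underlies our upper bounds on work. Bounding currents by entropy production is familiar from classical speed limits [12]. Our optimal sine-squared profile also occurs in quantum clocks [13], and our doubly exponential spacing resembles the schedules of batched bandit algorithms [14]. The proofs below use none of those results.

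First, we summarize the findings. Second, we derive the work ceiling. Third, we design ratchets for the noisy tape. Finally, we explain why they cannot be improved. The appendices contain the detailed proofs.

## II. Optimal Self-Correction: Synopsis

We set $k_BT=1$, write $W$ for the asymptotic work per bit, and call

$$\ell=1/e-W$$

the *deficit*.

**Result 1 (work ceiling).** *Every finite ratchet, on every binary input generated by a finite hidden Markov model, has $W\le1/e$.*

The design of Ref. [5] is therefore asymptotically optimal on the noiseless tape, although the entropy bound allows $\ln2$.

Now let each input symbol repeat its predecessor with probability $c$ and differ from it otherwise. This is the noisy phase-slip period-2 process. The three-state ratchet of Ref. [5] has parameters $\delta,\gamma\in[0,1]$ and produces

$$W=\frac{(1-\delta)(\delta+c-2\delta c-ec)}{ec\delta/\gamma+e(\delta+2c-2\delta c)}. \tag{1}$$

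At its best, $\gamma=1$ and $\delta\sim\sqrt{(e+1)c}$, its deficit is asymptotic to $(2\sqrt{e+1}/e)\,c^{1/2}$.

Let $\ell^*(c)$ be the infimum of the deficit over all finite ratchets. Let $\ell^*_m(c)$ be the infimum over those with at most $m$ states.

**Result 2 (two-thirds law).** *As $c\to0$,*

$$\ell^*(c)=(\kappa+o(1))\,c^{2/3},\qquad \kappa=\frac{3}{2e}\left[\frac{\pi^2(e+1)^2}{e-1}\right]^{1/3}\approx2.372. \tag{2}$$

**Result 3 (memory hierarchy).** *Fix $m\ge2$ and put $n=\lfloor m/2\rfloor$. As $c\to0$,*

$$\ell^*_m(c)=\Theta(c^{\alpha_n}),\qquad \alpha_n=\frac{2^n-1}{3\cdot2^{n-1}-1}, \tag{3}$$

*with constants depending only on $m$.*

| Memory states | 2–3 | 4–5 | 6–7 | 8–9 | unrestricted |
|---|---|---|---|---|---|
| Optimal exponent | $1/2$ | $3/5$ | $7/11$ | $15/23$ | $2/3$ |

**Result 4 (no critical corruption).** *For every $c\in(0,1)$ other than $1/2$, some two-state ratchet has $W>0$.*

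At $c=1/2$ the tape is a sequence of fair coin flips, and no work is available.

## III. Thermal Ratchet Principles

### A. Ratchet Energetics

A ratchet has a finite state set $\mathcal X$. Its joint states $s=x\otimes y$, with $y\in\{0,1\}$, have energies $E(s)$. In each step it makes one transition of a stochastic matrix $M$ that obeys detailed balance:

$$e^{-E(s)}M(s,s')=e^{-E(s')}M(s',s).$$

The bit is then released and replaced by the next input.

The ratchet and the input's hidden state form a finite Markov chain, whose time-averaged law converges to a stationary law. Let $p$ be the resulting law of the joint state before an interaction, and let $J(s,s')=p(s)M(s,s')$ be the *flow*. We discard ratchet states of probability zero. The work is [5]

$$W=\sum_{s,s'}J(s,s')\,[E(s')-E(s)]=\sum_{s,s'}J(s,s')\ln\frac{M(s',s)}{M(s,s')}. \tag{4}$$

Stationarity gives, for every function $\varphi$ on $\mathcal X$,

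$$\sum_{s,s'}J(s,s')\,[\varphi(x')-\varphi(x)]=0, \tag{5}$$

where $x$ and $x'$ are the ratchet states in $s$ and $s'$.

### B. Ratchet Predictions

Let $\hat y(x)$ be the more probable input in state $x$, with ties broken arbitrarily. Call $x^+=x\otimes\hat y(x)$ *aligned* and the other joint state $x^-$ *misaligned*. Put

$$a(x)=p(x^+),\quad b(x)=p(x^-),\quad t_x=\frac{b(x)}{a(x)}\le1,\quad \eta=\sum_xb(x).$$

Define the *weight* $\hat J(s,s')=a(x)M(s,s')$. Then $J(s,s')=t_s\hat J(s,s')$, where $t_{x^+}=1$ and $t_{x^-}=t_x$.

Add Eq. (5) with $\varphi=\ln a$ to Eq. (4), and group each transition with its reverse. This gives

$$W=\sum_{\{s,s'\}}(t_sP-t_{s'}P')\ln\frac{P'}{P},\qquad P=\hat J(s,s'),\quad P'=\hat J(s',s). \tag{6}$$

The sum runs over unordered pairs of distinct states connected by $M$. This identity also holds if $\hat y$ is assigned in any other way with $a>0$.

### C. The Work Ceiling

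For $0\le t\le1$, let

$$v(t)=\max_{r>0}\,(r-t)\ln(1/r).$$

The expression is negative for $r>1$, zero at $r=1$, and at most $r\ln(1/r)$ for $r<1$. So $0\le v\le1/e$.

With $h=\sqrt r-e^{-1/2}$, the inequality $\ln z\le z-1$ gives both $r\ln r+1/e\ge h^2$ and $\ln(er)\le2\sqrt e\,h$. Hence

$$(r-t)\ln(1/r)\le1/e-t-h^2+2\sqrt e\,th, \tag{7}$$

and in particular $v(t)\le1/e-t+et^2$.

Equation (6) contains three kinds of pair.

1. *Both aligned.* The contribution is $-(P-P')\ln(P/P')\le0$. Denote the sum of these contributions by $-\sigma$.
2. *Only $s'$ misaligned.* With $r=P/P'$, the contribution is $P'(r-t_{s'})\ln(1/r)\le P'v(t_{s'})$.
3. *Both misaligned.* Label the pair so that $P'\ge P$. Replacing $t_s$ by 1 cannot decrease the contribution, which is therefore again at most $P'v(t_{s'})$.

Each weight leaving a misaligned state is used at most once, and the weights leaving $x^-$ total at most $a(x)$. Therefore

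$$W\le\sum_xa(x)\,v(t_x)-\sigma\le\frac1e. \tag{8}$$

This proves Result 1. For independent inputs $t_x$ is constant, and Eq. (8) reduces to the memoryless optimum of Ref. [6].

Since $\sum_x[a(x)+b(x)]=1$, the two upper bounds on $v$ also give

$$\ell\ge\sigma+\sum_xb(x)\left[\frac1e+\max(0,1-et_x)\right]. \tag{9}$$

Thus $\sigma\le\ell$ and $\eta\le e\ell$. The deficit has two sources: irreversible motion among aligned states, and time spent misaligned.

## IV. Functional Ratchets in Fluctuating Environments

### A. The Phase-Slip Environment

Take $0<c<1/2$ and put $\omega=c/(1-c)$. Let $\bar b(x)$ be the probability that the ratchet is in $x$ and the previous input was $\hat y(x)$. On that event the ratchet is misaligned unless a slip occurs. So $b=c(a+b)+(1-2c)\bar b$, or equivalently

$$b=\omega a+(1-\omega)\bar b. \tag{10}$$

### B. Memoryful Ratchet Design

Our ratchets have states $(\hat y,k)$, consisting of a prediction and a *level*. Their energies and transition probabilities depend only on the reduced joint state $k^\pm$.

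Every transition is a *turn*, which replaces $\hat y$ by $1-\hat y$ and writes the bit that gives the target state its required sign. The one exception is a *wait* at $0^-$, which changes nothing. Detailed balance of the reduced matrix implies detailed balance of $M$.

In the absence of a slip, the interaction after a turn begins with the same sign as the turn began with. The interaction after a wait begins aligned.

Positive masses $a_k,b_k$ of total 1 are therefore stationary if two conditions hold:

- the net current into each level vanishes;
- Eq. (10) holds, with $\bar b_k$ the flow of turns from misaligned states into level $k$.

This lets us choose the stationary state first and read off $M$ afterwards. Each reduced chain below is irreducible when driven, so its work does not depend on the initial state.

### C. Two States Remove the Critical Corruption Level

Use a single level, an energy gap $\Delta>0$, and a waiting probability $\lambda\in(0,1)$. State $0^-$ waits with probability $\lambda$ and otherwise turns to $0^+$. State $0^+$ turns to $0^-$ with probability $(1-\lambda)e^{-\Delta}$ and otherwise turns to $0^+$.

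Here $\bar b=(1-\lambda)b$ and $a=1-b$, so

$$b=\frac{c}{2c+(1-2c)\lambda}<\frac12,\qquad W=\Delta(1-\lambda)\left(ae^{-\Delta}-b\right). \tag{11}$$

The work is positive whenever $\Delta<\ln(a/b)$.

For $c>1/2$, let turns preserve $\hat y$, and let the wait flip both $\hat y$ and the bit. The same equations then hold with $c$ replaced by $1-c$. This proves Result 4. Reference [5] noted that other designs can work beyond $c^*$, without constructing them.

With $\Delta=1$ and $\lambda=\delta$, Eq. (11) becomes Eq. (1) with the term $ec\delta/\gamma$ deleted. So two states outperform the three-state design wherever that design is an engine.

### D. The Sine Ladder

To beat the exponent $1/2$, we let a misaligned ratchet count down before it waits. Take levels $0,\dots,N$ with $N$ odd, and put $\theta=\pi/(N+3)$. Define the currents

$$i_k=Z\sin^2[(k+1)\theta]\quad(1\le k\le N),\qquad i_0=i_{N+1}=0.$$

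They satisfy $i_k=i_{N+1-k}$. Starting from $b_{N+1}=0$ and working downward, define the masses by

$$a_k=e(i_k+b_k)\ \ (k\ge1),\qquad a_0=2i_1+b_1,\qquad b_k=\omega a_k+(1-\omega)b_{k+1}. \tag{12}$$

These are positive when $e\omega<1$. The constant $Z$ normalizes their sum.

Put $f_k=g_k-i_{k+1}$, where $g_0=g_N=2i_1$ and otherwise $g_k=e\min(i_k,i_{k+1})$. The flows are:

| Transition | Flow | Reverse flow |
|---|---|---|
| Climb, $(k-1)^+\to k^-$ | $i_k+b_k$ | $b_k$ |
| Reflection, $k^+\to(N-k)^+$ | $f_k$ | $f_{N-k}$ |

Any remaining mass at $k^+$ turns to $k^+$, and $0^-$ always waits. Each transition probability is a flow divided by the mass of its starting state.

An aligned ratchet gains work by climbing, and reflections return it to the lower levels. A misaligned ratchet descends one level per step and corrects its phase at the bottom.

Appendix B.1 verifies the design and shows that, for $N$ of order $c^{-1/3}$,

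$$\ell\le\frac{2\pi^2}{e(e-1)N^2}+\left(1+\frac1e\right)\frac{cN}{2}+O\!\left(c\ln\frac1c\right). \tag{13}$$

Choose $N$ to be an odd integer nearest to $[8\pi^2/((e^2-1)c)]^{1/3}$. Then $\ell\le\kappa c^{2/3}+O(c\ln(1/c))$, which is the achievable half of Result 2.

With only $n$ levels available, the descent must instead be slow and random, through levels whose masses fall doubly exponentially. Appendix B.2 gives such a design with $2n$ states and deficit $O(c^{\alpha_n})$.

## V. Trading-off Work Production Against Synchronization Time

This section outlines why no other design does better. Appendix A gives the proofs.

A ratchet near the ceiling must nearly saturate the pairwise bounds of Sec. III C. This forces its misaligned dynamics to be almost the time reverse of its work-producing transitions. After a slip, the ratchet retraces its own steps and loses about $1+1/e$ per bit until it escapes.

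Assign to each state the number of steps until that escape. Retracing lowers this number by one, so work-producing transitions raise it. In a stationary state, transitions between aligned states must carry the ratchet back, and their net current produces the dissipation $\sigma$. A shorter escape time thus costs more dissipation during normal operation. Appendix A.3 gives an inequality that fixes the best compromise, and the sine ladder saturates it.

With fixed memory there is a further constraint. Ordering the states by how readily they escape gives a chain of bounds, each involving the square root of the previous one. The chain has at most $n$ links, which produces the exponent $\alpha_n$.

## VI. Conclusion

For single-bit thermal ratchets, $k_BT/e$ is a ceiling on the work from any binary environment. Approaching it in the presence of phase slips costs $\kappa c^{2/3}k_BT$ per bit, and we gave both a design and a matching bound over all finite ratchets. The memory needed depends on the noise as well as on the pattern. The tape has only two recurrent hidden states, yet every further pair of ratchet states improves the optimal exponent.

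We have not found the exact optimum at intermediate $c$, nor the leading constants in Eq. (3). Like the ratchet of Ref. [5], our designs are discrete-time machines, and we do not claim that they embed in time-homogeneous continuous dynamics [7]. Our upper bounds on work apply to embeddable ratchets too, but need not be tight for them.

## Appendix A: Ratchet Energetics: General Treatment

Fix $0<c<1/2$, a ratchet with $\ell\le1$, and $\varepsilon\in(0,1]$. Implied constants depend only on $\varepsilon$, except in Sec. A.5, where they may depend on $n$.

Either symbol can follow any history, so both $x^\pm$ have positive probability for every retained $x$. Hence $M$ never leads to a discarded state, and the weights leaving $x^\pm$ total exactly $a(x)$.

### 1. Efficient Ratchets Retrace Their Steps

Write

$$G(x,x')=a(x)M(x^+,x'^+),\quad A(x,x')=a(x)M(x^+,x'^-),\quad B(x,x')=a(x')M(x'^-,x^+),$$

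$$K=\sum_{x,x'}a(x)M(x^-,x'^-),\qquad H=\sum_{x,x'}\left(\sqrt A-\sqrt{B/e}\right)^2.$$

We estimate Eq. (6) a second time. Since $2\sqrt e\,th\le h^2/2+2et^2$, Eq. (7) bounds the contribution of a mixed pair by

$$B/e+2e\,t_{x'}B-\tfrac12\left(\sqrt A-\sqrt{B/e}\right)^2.$$

For a misaligned pair with $P'\ge P$, the inequality $\ln z\le z/e$ bounds the contribution by

$$t_sP\left[\ln2+\ln\frac{P'}{2P}\right]\le t_sP+\frac{P'}{2e}.$$

Now $\sum B=\sum a-K$, and the flows out of misaligned states total $\eta$. Summing over pairs gives

$$\frac H2+\frac K{2e}\le\ell+2e\eta=O(\ell). \tag{A1}$$

Call $x$ *confident* if $t_x\le\varepsilon$. The other states have total probability at most $2\eta/\varepsilon$. Call $(x,x')$ *good* if both states are confident and $\hat y(x)\ne\hat y(x')$, and *bad* otherwise. Define the substochastic *retracing kernel* $R$ and its escape probability $q$ by

$$R(x',x)=M(x'^-,x^+)\,\mathbf 1\{(x,x')\text{ good}\},\qquad q=1-R\mathbf 1.$$

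A transition from $x^+$ to a state with the same prediction is followed by misalignment with probability $1-c$. Hence

$$\sum_{\rm bad}A\le\frac{4\eta}\varepsilon+\frac\eta{1-c}=O(\ell).$$

Since $B/e\le2A+2(\sqrt A-\sqrt{B/e})^2$, we also have $\sum_{\rm bad}B=O(\ell)$. Put $\tilde A(x,x')=a(x')R(x',x)/e$. Using Eq. (A1) and $\sum aq=K+\sum_{\rm bad}B$, we obtain

$$\sum_xa(x)q(x)=O(\ell),\qquad \sum_{x,x'}\left(\sqrt A-\sqrt{\tilde A}\right)^2=O(\ell). \tag{A2}$$

Moreover, $(P-P')\ln(P/P')\ge4(\sqrt P-\sqrt{P'})^2$ gives $\sum(\sqrt G-\sqrt{G^{\mathsf T}})^2\le\sigma/2=O(\ell)$.

Call a signed measure on $\mathcal X$ *small* if it is bounded in absolute value by $\sqrt{a\xi}+\xi$, for some $\xi\ge0$ with $\sum\xi=O(\ell)$. A sum of boundedly many small measures is small, and a small measure has $L^1$ norm $O(\sqrt\ell)$. Write $\mu\approx\mu'$ if $\mu-\mu'$ is small.

Suppose two nonnegative arrays satisfy $\sum(\sqrt U-\sqrt V)^2=O(\ell)$, and that corresponding marginals $U_1,V_1$ have $V_1\le a$. By the Euclidean triangle inequality, $|\sqrt{U_1}-\sqrt{V_1}|\le\sqrt\xi$ with $\sum\xi=O(\ell)$. So $|U_1-V_1|\le2\sqrt{a\xi}+\xi$, and $U_1\approx V_1$.

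Let "out" and "in" denote row and column sums. The preceding observation gives

$$G_{\rm in}\approx G_{\rm out},\qquad A_{\rm in}\approx a(1-q)/e\approx a/e,\qquad A_{\rm out}\approx aR/e.$$

For the first and third relations we used $G_{\rm out}+A_{\rm out}=a$. By stationarity, $G_{\rm in}+A_{\rm in}$ differs from $a$ by at most $2\eta$ in $L^1$. Thus $A_{\rm out}\approx A_{\rm in}$, and

$$aR\approx a,\qquad G_{\rm in}\approx G_{\rm out}\approx(1-1/e)\,a. \tag{A3}$$

### 2. Time Spent Misaligned

Let $D\in\{0,1,\dots,\infty\}$ be the number of steps that the chain with kernel $R$ survives, so that $\Pr_x(D\ge j)=(R^j\mathbf 1)(x)$. Write $\langle\cdot\rangle=\sum_xa(x)\mathbb E_x[\cdot]$.

A transition counted by $R$ reads the symbol that its target state predicts. So $\bar b\ge bR$. Iterating Eq. (10) gives

$$b\ge\omega\sum_{j\ge0}(1-\omega)^jaR^j.$$

Only confident states have nonzero rows in $R$. Therefore

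$$\sum_{x\text{ confident}}b(x)\ge\omega\sum_{j\ge0}(1-\omega)^j\langle\mathbf 1\{D>j\}\rangle. \tag{A4}$$

### 3. A Sharp Inequality

Let $F(u)=-(1-u/\pi)\cot u$ for $0<u<\pi$, and $F(u)=1/\pi$ for $u\ge\pi$. On $(0,\pi)$, direct calculation gives

$$F'(u)=\frac{2}{\pi\sin^2u}\int_u^\pi\sin^2z\,dz\ge0,\qquad F''(u)=-2F'(u)\cot u-\frac2\pi,$$

$$F(u)-F(\pi-u)=-\cot u,\qquad F'(u)+F'(\pi-u)=\csc^2u.$$

Also $F'(\pi)=0$. So $F$ and $F'$ are bounded and Lipschitz on $[\varepsilon,\infty)$.

Put $\Gamma(u)=F'(u)+\frac2\pi\min(u,\pi)-\frac32$. We claim that

$$[F(u)-F(w)]^2\le\Gamma(u)+\Gamma(w)\qquad\text{for all }u,w>0. \tag{A5}$$

Let $\Psi(u,w)$ be the right side minus the left. For $u,w\in(0,\pi)$, the identities above give

$$\partial_w\Psi=2F'(w)\,[F(u)-F(\pi-w)].$$

Since $F$ is increasing, $\Psi(u,\cdot)$ is least at $w=\pi-u$. There it equals $\csc^2u+2-3-\cot^2u=0$. Both $F$ and $\Gamma$ are continuous, and constant beyond $\pi$, so Eq. (A5) follows.

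### 4. The Two-Thirds Law

Set

$$L=\left[\frac{8}{\pi(e^2-1)c}\right]^{1/3},\qquad \Lambda=\frac{4}{e(e-1)L^2}.$$

Then $(1+1/e)cL=2\Lambda/\pi$ and $3\Lambda/2=\kappa c^{2/3}$. We may assume $\ell\le2\kappa c^{2/3}$, so that $\ell=O(L^{-2})$.

Let $U=\varepsilon+D/L$ and $\varphi(x)=\mathbb E_xF(U)$. Define

$$\mathcal L\varphi(x)=\sum_{x'}R(x,x')[\varphi(x)-\varphi(x')].$$

By the Markov property, $R\varphi(x)=\mathbb E_x[F(U-1/L);D\ge1]$. Hence

$$\mathcal L\varphi(x)=\frac1L\,\mathbb E_xF'(U)+O\big(q(x)+L^{-2}\big). \tag{A6}$$

Expanding the square and using Eqs. (A2), (A3), and (A6),

$$\sum_{x,x'}a(x)R(x,x')[\varphi(x)-\varphi(x')]^2=\sum_x(aR-a+aq)\varphi^2+2\sum_xa\,\varphi\,\mathcal L\varphi=O(1/L). \tag{A7}$$

Write $d\varphi=\varphi(x)-\varphi(x')$. Equation (5) gives

$$\sum G\,d\varphi=-\sum A\,d\varphi+O(\eta).$$

To replace $A$ by $\tilde A$, use

$$A-\tilde A=(\sqrt A-\sqrt{\tilde A})^2+2\sqrt{\tilde A}\,(\sqrt A-\sqrt{\tilde A}).$$

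By the Cauchy–Schwarz inequality and Eqs. (A2) and (A7), the error is $O(\ell+\sqrt{\ell/L})=O(L^{-3/2})$. Since $-\sum\tilde A\,d\varphi=e^{-1}\sum a\,\mathcal L\varphi$, we get

$$\sum G\,d\varphi=\frac{\langle F'(U)\rangle}{eL}+O(L^{-3/2}). \tag{A8}$$

Apply Jensen's inequality to independent copies of $U$ started from $x$ and $x'$. Then Eq. (A5) gives $(d\varphi)^2\le\mathbb E_x\Gamma(U)+\mathbb E_{x'}\Gamma(U)$. By Eq. (A3),

$$\sum G\,(d\varphi)^2\le2(1-1/e)\langle\Gamma(U)\rangle+O(1/L). \tag{A9}$$

For any real $\nu$ and $z$,

$$(P-P')\ln\frac P{P'}\ge\frac{2(P-P')^2}{P+P'}\ge2\nu(P-P')z-\nu^2\,\frac{P+P'}2\,z^2.$$

Summing over aligned pairs with $z=d\varphi$ gives

$$\sigma\ge2\nu\sum G\,d\varphi-\frac{\nu^2}2\sum G\,(d\varphi)^2.$$

Choose $\nu=2/[(e-1)L]$ and put $S=\langle\min(D/L,\pi)\rangle\le\pi$. Equations (A8) and (A9) give

$$\sigma\ge\Lambda\langle F'(U)-\Gamma(U)\rangle-O(L^{-5/2})\ge\Lambda\left[\frac32-\frac2\pi(S+\varepsilon)\right]-O(L^{-5/2}). \tag{A10}$$

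Next keep the terms $j<\lceil\pi L\rceil$ in Eq. (A4). This shows that the confident misaligned mass is at least $cLS\,[1-O(cL)]$. By Eq. (9),

$$\ell\ge\sigma+(1+1/e-e\varepsilon)\,cLS-O(L^{-4}).$$

Insert Eq. (A10). Because $(1+1/e)cL=2\Lambda/\pi$, the leading terms in $S$ cancel, leaving

$$\ell\ge\Lambda\left(\tfrac32-C_0\varepsilon\right)-O(L^{-5/2}),$$

where $C_0$ is an absolute constant. The estimate is uniform over ratchets. Letting $c\to0$ and then $\varepsilon\to0$ proves the lower bound in Eq. (2).

### 5. Fixed Memory

Suppose $|\mathcal X|\le m$, and take $\varepsilon=1$, so that every state is confident. We may assume that $\ell$ is below a small constant depending on $n$, and in particular that $\eta\le1/8$.

One of the two prediction classes, call it $\mathcal Z$, has at most $n$ states. The input is unbiased, so $a(\mathcal Z)\ge1/2-\eta\ge3/8$.

The kernel $Q=R^2$ preserves $\mathcal Z$ and has escape probability $q_2=q+Rq$. Equation (A3) gives $|aR-a|\le\sqrt{a\xi}+\xi$ with $\sum\xi=O(\ell)$, and so $aR\le2a+2\xi$. By Cauchy–Schwarz, $(\sqrt{a\xi})R\le\sqrt{(aR)(\xi R)}$. Writing $aQ-a=(aR-a)+(aR-a)R$, we conclude that

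$$\sum aq_2=O(\ell),\qquad |aQ-a|(x)=O\big(\sqrt{\ell\,a(x)}+\ell\big). \tag{A11}$$

For an integer $\tau\ge2$, define on $\mathcal Z$

$$\psi(x)=\mathbb E_x(1-1/\tau)^{\lfloor D/2\rfloor+1}\in[0,1].$$

It satisfies $\psi=(1-1/\tau)(q_2+Q\psi)$, and so $q_2+Q\psi\ge(1+1/\tau)\psi$.

Number the states of $\mathcal Z$ so that $\psi_1\ge\psi_2\ge\cdots$. Fix $j$ and put $\chi=(\psi-\psi_j)_+$. Apply Jensen's inequality, assigning the value $\psi=1$ to escape:

$$q_2+Q\chi\ge\big((1+1/\tau)\psi-\psi_j\big)_+.$$

Thus $q_2+Q\chi-\chi$ is nonnegative everywhere and at least $\psi_j/\tau$ at state $j$.

Sum this against $a$ and use Eq. (A11). The function $\chi$ vanishes at states $i\ge j$ and is at most $\sqrt{\psi_i}$ at the others. With $\mu_j=a_j\psi_j$, we obtain

$$\mu_j\le C\tau\ell+C\tau\sqrt\ell\,\sum_{i<j}\sqrt{\mu_i}.$$

Induction gives $\mu_j=O(\ell\,\tau^{2-2^{1-j}})$. Consequently

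$$\sum_{\mathcal Z}a\psi\le C_n\ell\,\tau^\beta,\qquad \beta=2-2^{1-n}.$$

Choose $\tau=\lfloor(32C_n\ell)^{-1/\beta}\rfloor$, which is at least 2 for small $\ell$. On the event $D<\tau$, the random variable defining $\psi$ is at least $(1-1/\tau)^\tau\ge1/4$. Hence

$$\langle\mathbf 1\{D\ge\tau\}\rangle\ge a(\mathcal Z)-4\sum_{\mathcal Z}a\psi\ge\frac14.$$

Equation (A4) now gives $\eta\ge[1-(1-\omega)^\tau]/4$. Since $\eta\le1/8$, this forces $(1-\omega)^\tau\ge1/2$. A second use of Eq. (A4) then gives $\eta\ge c\tau/8$.

Finally, $\eta\le e\ell$ shows that $\ell^{1+1/\beta}$ is at least a constant times $c$. As $\beta/(\beta+1)=\alpha_n$, this is the lower bound in Eq. (3).

## Appendix B: Ratchet Energetics: Specific Expressions

Throughout, $c$ is sufficiently small.

### 1. The Sine Ladder

*Validity.* Since $\sin z/z$ decreases on $(0,\pi)$,

$$\frac{i_{k+1}}{i_k}\le\left(\frac{k+2}{k+1}\right)^2\le\frac94<e\qquad(1\le k\le N).$$

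So every $f_k$ is positive, including $f_0=i_1$ and $f_N=2i_1$.

For $k\ge1$, the mass left for the loop at $k^+$ is $(ei_k-g_k)+(eb_k-b_{k+1})$. Both terms are nonnegative, the second because $b_k\ge(1-\omega)b_{k+1}$. At $k=0$ the remainder is zero.

Apart from loops, the reduced transition graph is a disjoint union of paths, and each edge is traversable both ways. Energies satisfying detailed balance can therefore be assigned along each path.

*Stationarity.* Climbs and descents carry net current $i_k-i_{k+1}$ into level $k$. Reflections carry $f_{N-k}-f_k=i_{k+1}-i_k$, which cancels it. Also $\bar b_k=b_{k+1}$, so Eq. (12) contains Eq. (10).

*Work.* The pair $\{(k-1)^+,k^-\}$ has weights $a_k/e$ and $a_k$ and net current $i_k$. By Eq. (6),

$$W=I-\sigma,\qquad I=\sum_ki_k.$$

Normalization reads $1=a_0+eI+e(\eta-b_0)+\eta$, and $a_0-eb_0\le2i_1$. So

$$\ell\le\sigma+(1+1/e)\eta+2i_1/e. \tag{B1}$$

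We have $eI\le1$ and $I=Z[(N+3)/2-2\sin^2\theta]\ge ZN/2$. Hence $Z\le2/(eN)$ and $i_1=O(N^{-3})$.

Equation (12) gives $b_k\le\omega\sum_{j\ge k}a_j$. So $\eta\le\omega\sum_j(j+1)a_j\le\omega(N+1)$. Substituting $a_j=e(i_j+b_j)$ and using the symmetry of $i_j$ sharpens this to

$$\eta\le\omega\left[1+\frac{N+3}2+e\omega(N+1)^2\right]=\frac{cN}2+O(c). \tag{B2}$$

It remains to bound $\sigma$. The reflection pair with $k=0$ contributes $i_1\ln2$. For $1\le k<N/2$, put

$$d_k=i_{k+1}-i_k=Z\sin\theta\,\sin[(2k+3)\theta].$$

Then $f_{N-k}=(e-1)i_k$ and $f_k=(e-1)i_k-d_k$. Here $0\le d_k/i_k\le5/4<e-1$ and $d_k/i_k=O(1/k)$. The pair therefore contributes

$$d_k\ln\frac{f_{N-k}}{f_k}\le\frac{d_k^2}{f_k}\le\frac{4Z\theta^2}{e-1}\cos^2\!\big[(k+\tfrac32)\theta\big]\,\big[1+O(1/k)\big].$$

The last step uses the double-angle formula and $\sin[(k+\frac32)\theta]/\sin[(k+1)\theta]\le1+1/(2k+2)$. The squared cosines sum to $N/4+O(1)$, so

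$$\sigma\le\frac{2\pi^2}{e(e-1)N^2}+O\!\left(\frac{\ln N}{N^3}\right). \tag{B3}$$

Equations (B1)–(B3) prove Eq. (13) and complete Result 2.

### 2. Ladders with Fixed Memory

Take levels $0,\dots,n-1$ and set

$$\rho=c^{1/(3\cdot2^{n-1}-1)},\qquad \lambda=\rho^{2^{n-1}},\qquad a_k=Z\rho^{2^{n-1-k}-1}.$$

Starting from $b_n=0$, define $b_k$ by

$$b_k=\omega a_k+(1-\omega)\big[(1-\lambda)b_k+\lambda b_{k+1}\big], \tag{B4}$$

and choose $Z$ to normalize the masses. Equation (B4) implies $b_k\le\omega a_k/\lambda+b_{k+1}$. So $\eta\le n\omega/\lambda=O(\rho^{2^n-1})$, and $Z\to1$ as $c\to0$.

For $k\ge1$, put

$$z_k=\frac{2\lambda a_k}{a_{k-1}}\le2\rho,\qquad i_k=\lambda\big(a_ke^{-1-z_k}-b_k\big).$$

Each $i_k$ is positive, because $b_k/a_k\to0$. The turns have the following weights. A transition probability is the weight divided by the $a$ of the starting level.

| Transition | Weight | Reverse weight |
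|---|---|---|
| $k^-\to k^+$ | $(1-\lambda)a_k$ | $(1-\lambda)a_k/e$ |
| $k^-\to(k-1)^+$, $k\ge1$ | $\lambda a_k$ | $\lambda a_ke^{-1-z_k}$ |
| $(k-1)^+\to k^+$, $k\ge1$ | $i_k/(e^{z_k}-1)$ | $e^{z_k}i_k/(e^{z_k}-1)$ |

State $0^-$ waits with probability $\lambda$. Any remaining probability at $k^+$ goes to a turn to $k^+$.

*Validity.* The tabulated weights leaving $k^+$ total at most

$$\frac{a_k}e+\frac{z_{k+1}a_k}{2e}+\frac{a_k}{2e}+\frac{a_{k-1}}{2e}\le\frac{2+\rho}e\,a_k<a_k,$$

with nonexistent terms omitted. Detailed balance holds with

$$E(k^+)=z_1+\dots+z_k-\ln a_k,\qquad E(k^-)=E(k^+)+1.$$

*Stationarity.* Between levels $k-1$ and $k$, the second row of the table carries net current $i_k$ upward and the third row carries $i_k$ downward. Equation (B4) is Eq. (10).

*Work.* By Eq. (5), the level-dependent part of the energy contributes nothing. So $W$ is the net current from aligned to misaligned states:

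$$W=\sum_k(1-\lambda)\left(\frac{a_k}e-b_k\right)+\sum_{k\ge1}i_k.$$

Using $1-e^{-z}\le z$,

$$\ell\le\left(1+\frac1e\right)\eta+\frac\lambda e\Big(a_0+\sum_{k\ge1}a_kz_k\Big).$$

By construction, $\lambda a_0=Z\rho^{2^n-1}$ and $\lambda a_kz_k=2Z\rho^{2^n-1}$. Hence $\ell=O(\rho^{2^n-1})=O(c^{\alpha_n})$. The ratchet has $2n\le m$ states, which completes Result 3.
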